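\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\MM}{\mathcal M}
\newcommand{\BM}{\overline{\mathcal M}}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\BQQ}{\overline{\mathcal Q}}
\newcommand{\calF}{\mathcal F}
\newcommand{\BFF}{\overline{\mathcal F}}
\newcommand{\calG}{\mathcal G}
\newcommand{\calN}{\mathcal N}
\newcommand{\BN}{\overline{\mathcal N}}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bfa}{\mathbf a}
\newcommand{\ep}{\epsilon}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\area}{\operatorname{area}}
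\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Invariants of the quadrilateral loci]{Cycle classes and Lyapunov exponents of the six quadrilateral loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{totally geodesic surfaces, dihedral covers, $\SL_2(\bbR)$-invariant varieties, Lyapunov exponents}

\begin{abstract}
Eskin--McMullen--Mukamel--Wright constructed six $\SL_2(\bbR)$-invariant varieties of rank two from billiards in quadrilaterals. Three of them project to totally geodesic surfaces, in $\MM_{1,3}$, $\MM_{1,4}$ and $\MM_{2,1}$. Chen computed the class of the first surface, the flex locus, and intersection numbers on the gothic locus above it. We do the same for the other two surfaces. For all six varieties we then find the area Siegel--Veech constant and the sum of Lyapunov exponents on each dihedral summand of the Hodge bundle. Exactly three of the six are non-varying. On Teichm\"uller curves in the other three, all these sums are explicit affine functions of one exponent, whose maximum is $1/3$.
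\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\bfa=(a_1,a_2,a_3,a_4)$ be one of the tuples
$$(1,1,1,7),\quad (1,1,2,8),\quad (1,2,2,11),\quad (1,1,1,9),\quad (1,1,2,12),\quad (1,2,2,15),$$
and let $m=(a_1+a_2+a_3+a_4)/2$. A quadrilateral with angles $\pi a_i/m$ unfolds to a cyclic form
\begin{equation}
\label{eq:cyclic}
u^m=\prod_{i=1}^3(x-x_i)^{a_i},\qquad \omega=\frac{u\,dx}{(x-x_1)(x-x_2)(x-x_3)}.
\end{equation}
Eskin--McMullen--Mukamel--Wright \cite{EMMW} proved that the closure of the $\GL_2^+(\bbR)$-orbit of these forms is an irreducible variety $\Omega\calG_\bfa$ of dimension four, of rank two and without REL. We call these six varieties the quadrilateral loci. The tuple $(1,1,1,9)$ gives the gothic locus of McMullen--Mukamel--Wright \cite{MMW}.

For the last three tuples $m=2n$ with $n=3,4,5$. In these cases $\omega^2$ descends to a quadratic differential with $n$ simple zeros and $k$ simple poles on a curve of genus $g$, where $(g,k)=(1,3),(1,4),(2,1)$ respectively. Denote by $\QQ\calF_n$ the closure of the locus of these differentials, with all labelings of the poles. Its image $\calF_n\subset\MM_{g,k}$ is a totally geodesic surface \cite{MMW,EMMW}, and $\calF_3$ is the flex locus. Chen \cite{C} found the class of the closure $\BFF_3\subset\BM_{1,3}$, evaluated two intersection numbers on the gothic locus, and proposed the other quadrilateral loci for further study. In this paper we treat all of them.

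We begin with the two remaining surfaces, which have codimension two. Let $\lambda$ be the first Chern class of the Hodge bundle. On $\BM_{1,k}$ let $\delta_{\irr}$ be the class of the divisor of curves with a nonseparating node, and let $\delta_j$ be the sum of the classes $\delta_{0;I}$ of rational tails with $|I|=j$ marked points. On $\BM_{2,1}$ let $\psi$ be the cotangent line class and $\delta_1$ the class of the divisor of curves with a separating node.

\begin{theorem}
\label{thm:class}
In $H^4(\BM_{1,4},\bbQ)$ and $H^4(\BM_{2,1},\bbQ)$ respectively, we have
\begin{align*}
\BFF_4&=8\delta_2\delta_3+12\delta_2\delta_4+\delta_{\irr}(2\delta_2+4\delta_3+6\delta_4),\\
\BFF_5&=24\lambda(2\psi+\lambda+2\delta_1).
\end{align*}
\end{theorem}

Let $\BQQ_{g,k}$ be the vector bundle on $\BM_{g,k}$ with fibers $H^0(C,K_C^{\otimes2}(p_1+\dots+p_k))$. Write $\bbP\QQ\BFF_n$ for the closure of $\bbP\QQ\calF_n$ in $\bbP\BQQ_{g,k}$, and $\eta$ for the first Chern class of the tautological bundle $\OO(-1)$. Let $L^+$ be the sum of the nonnegative Lyapunov exponents of $H^1(C)$ over $\QQ\calF_n$.

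\begin{theorem}
\label{thm:int}
We have $L^+=2\int\eta^2\lambda\big/\int\eta^3$, where the integrals are over $\bbP\QQ\BFF_n$, and
$$\begin{array}{c|ccc}
n&\int\eta^2\lambda&\int\eta^3&L^+\\ \hline
3&-1/2&-13/6&6/13\\
4&-4&-18&4/9\\
5&-1/3&-5/8&16/15
\end{array}$$
\end{theorem}

The intersection numbers for $n=3$ are those of \cite{C}, which we recover by another method.

A general curve $X$ in any of the six loci is a quotient of a dihedral cover of $\bbP^1$. This gives a flat splitting $H^1(X)=\bigoplus_{1\le j\le m/2}W_j$, in which $W_1$ is the tangent space of $\Omega\calG_\bfa$ (see Section~\ref{sec:eq}). Denote by $L_j$ the sum of the nonnegative Lyapunov exponents of $W_j$, by $L$ the sum of all $L_j$, and by $c_{\area}$ the area Siegel--Veech constant.

\begin{theorem}
\label{thm:L}
The invariants of the quadrilateral loci are as follows:
$$\begin{array}{c|c|cccc|c|c}
\bfa&\text{\rm zeros}&L_1&L_2&L_3&L_4&L&\pi^2c_{\area}\\ \hline
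(1,1,1,7)&(6)&9/7&5/7&&&2&30/7\\
(1,1,2,8)&(3^2)&5/4&3/4&&&2&33/8\\
(1,2,2,11)&(10)&14/11&8/11&8/11&&30/11&60/11\\ \hline
(1,1,1,9)&(2^3)&16/13&6/13^*&3/13^*&&25/13&49/13\\
(1,1,2,12)&(2^4)&11/9&4/9^*&5/9&&20/9&4\\
(1,2,2,15)&(2^5)&92/75&34/75^*&38/75&46/75^*&14/5&76/15
\end{array}$$
The starred summands have rank two and the others have rank four.
\end{theorem}

Each starred entry is thus a single exponent, and the exponents of $W_1$ are $1$ and $\tau=L_1-1$. The tangent space of an orbit closure without REL is symplectic \cite{AEM}, so every smaller orbit closure in $\Omega\calG_\bfa$ is a Teichm\"uller curve. Our last result covers these. We regard them as curves in the normalization of the locus.

\begin{theorem}
\label{thm:teich}
For the first three tuples, every Teichm\"uller curve in $\Omega\calG_\bfa$ has the same sums $L_j$ as the ambient locus. For the last three tuples, the ambient locus and all of its Teichm\"uller curves satisfy
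\begin{equation}
\label{eq:affine}
L_2=2\tau,\qquad
L_3=\begin{cases}\tau&(n=3),\\ \tau+\frac13&(n=4),\\ \frac32\tau+\frac16&(n=5),\end{cases}
\qquad L_4=\frac{1+\tau}{2}\quad(n=5).
\end{equation}
Moreover $\tau\le1/3$, and each of these three loci contains a Teichm\"uller curve with $\tau=1/3$. In particular, they are varying.
\end{theorem}

The formula for $L^+$ in Theorem~\ref{thm:int} is a case of a conjecture of Chen--M\"oller--Sauvaget \cite[Conjecture 4.3]{CMS}. Chen--Goujard--M\"oller \cite{CGM} proved the conjecture for invariant varieties without REL, and we use their result. Together with \cite{C} it gave them $c_{\area}=49/(13\pi^2)$ for the gothic locus, and they raised the question of the values for the other quadrilateral loci. The gothic value $\tau=3/13$ and the variation of $\tau$ on gothic Teichm\"uller curves are due to M\"oller--Torres-Teigell \cite{MT}. With \cite{EKZ}, these results account for the gothic row of Theorem~\ref{thm:L}. The first two loci lie in non-varying components of strata, which explains $L=2$ by Chen--M\"oller \cite{CM}, and then also the row $(1,1,2,8)$ by \cite{EKZ}. To our knowledge the splitting for $(1,1,1,7)$ and the three rows with $m\geq 8$ are new. The dihedral construction comes from \cite{EMMW}. Our treatment of the non-varying loci follows ideas of \cite{CM} and \cite{YZ}, and uses weighted deformations as in Pinkham \cite{P}.

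We remark that for a summand $W_j$ of rank four with $j\ge2$ we determine only the sum of its two exponents, and not the exponents themselves.

\section{Equations of the quadrilateral loci}
\label{sec:eq}

We first put the dihedral forms of \cite{EMMW} in a uniform shape. Define polynomials $D_j$ and $U_j$ by
$$D_j(y_1+y_2,\,y_1y_2)=y_1^j+y_2^j,\qquad U_j(y_1+y_2,\,y_1y_2)=\frac{y_1^j-y_2^j}{y_1-y_2}.$$
Set $d=a_1+a_2+a_3=2m-a_4$. Given parameters $x_1,x_2,x_3,q_0,q_1$, let
$$B=\prod_{a_i=1}(x-x_i),\qquad s=\prod_{a_i=2}(x-x_i),\qquad P=s^2B,\qquad q=q_0+q_1x.$$
Then $\deg B=6-d$, $\deg s=d-3$ and $\deg P=d$. Let $X$ be the following affine curve, completed by its places at infinity:
\begin{align}
\label{eq:even}
m=2n:&\quad v^2=B,\quad D_n(u,q)=sv,&\omega&=\frac{dx}{vU_n(u,q)},\\
\label{eq:odd}
m=5:&\quad D_5(u,q)=P,&\omega&=\frac{dx}{U_5(u,q)}.
\end{align}
For $m=2n$ put $A=P-4q^n$ and $\Delta=AB$. For $m=5$ put $\Delta=P^2-4q^5$. In both cases $x$ has degree $m$ on $X$, and
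\begin{equation}
\label{eq:square}
\omega^2=(u^2-4q)\,dx^2/\Delta.
\end{equation}
For $q=0$ we get \eqref{eq:cyclic}. The affine curve is smooth for general parameters, and $\omega$, being a Poincar\'e residue, always generates its dualizing sheaf.

Give $x,u,v$ the weights $m$, $d$, $m(6-d)/2$. The equations are homogeneous if $x_i,q_0,q_1$ have weights $m$, $2d$, $2d-m$, and then $\omega$ has weight $-a_4$. The weight of $q_1$ is positive for the first three tuples and zero for the last three. A general $X$ has $e=\gcd(m,d)$ points over $x=\infty$. For a homogeneous polynomial $R$, the form $R\omega$ vanishes there to order at least $(a_4-\wt R)/e-1$, with equality for $R=1$. This gives the zero orders in Theorem~\ref{thm:L}.

Write $u=y_1+y_2$ and $q=y_1y_2$. Adjoining $y_1$ gives the Galois closure $Y$ of $x\colon X\to\bbP^1$. Its dihedral group is generated by the exchange of $y_1,y_2$ and by
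$$r(y_1,y_2,v)=(\zeta y_1,\zeta^{-1}y_2,-v),\qquad\zeta=\exp(2\pi {\rm i}/m).$$
The operator $\Theta=r^*+(r^*)^{-1}$ preserves $H^1(X)\subset H^1(Y)$. Let $W_j$ be its eigenspace for the eigenvalue $2\cos(2\pi j/m)$. Abbreviate $U_j=U_j(u,q)$. Since $\omega/(y_1-y_2)$ is invariant under $r$, the forms $x^iU_j\omega$ and $vU_{n-j}\omega$ have this eigenvalue. The following polynomials have weight less than $a_4$, and their number is the genus of $X$. After multiplication by $\omega$ they therefore give bases of the spaces $W_j^{1,0}$:
\begin{equation}
\label{eq:bases}
\begin{array}{c|c|cccc}
\bfa&\wt(x,u,v)&W_1&W_2&W_3&W_4\\ \hline
(1,1,1,7)&(5,3,-)&1,\ x&U_2,\ U_3\\
(1,1,2,8)&(6,4,6)&1,\ x&U_2,\ v\\
(1,2,2,11)&(8,5,4)&1,\ x&U_2,\ vU_2&U_3,\ v\\
(1,1,1,9)&(6,3,9)&1,\ x&U_2&U_3\\
(1,1,2,12)&(8,4,8)&1,\ x&U_2&U_3,\ v\\
(1,2,2,15)&(10,5,5)&1,\ x&U_2&U_3,\ vU_2&v
\end{array}
\end{equation}

\begin{lemma}
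\label{lem:model}
\begin{enumerate}
\item If $q\ne0$ and $\Delta$ has six distinct roots, then $X$, the line $\bbC\omega$ and the function $x$ determine $u^2/q$ and $P$, and they determine $q$ up to a root of unity.
\item The locus $\Omega\calG_\bfa$ is the closure of the set of multiples of the forms $(X,\omega)$ above, and its tangent space is $W_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The finite branch points of $x$ are the roots of $\Delta$. By \eqref{eq:square} we know $u^2-4q$ up to a constant factor. Its trace to $\bbC(x)$ is $-2mq$, so we know $u^2/q$. Now $P/q^n$, or $P^2/q^5$ if $m=5$, is a universal polynomial in $u^2/q$. As $P$ is monic, (1) follows.

Given $(X,\bbC\omega)$, there are countably many possibilities for $W_1$, because it is defined over a number field. Each of them determines $x$ up to an affine substitution, since $W_1^{1,0}=\langle\omega,x\omega\rangle$. By (1), the five parameters thus give a family of dimension three in the projectivized stratum, and the multiples of $\omega$ form a family of dimension four.

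Every point of $Y$ over $x=\infty$ is fixed by $r^e\ne1$. Hence $\zeta^{\pm1}$ is not an eigenvalue of $r$ on the functions on this fiber. It follows that the eigenspace of $\Theta$ for $\zeta+\zeta^{-1}$ in the cohomology of $X$ relative to the zeros of $\omega$ maps isomorphically to $W_1$. This space has dimension four, is defined over $\bbR$, and contains the class of $\omega$. So our family is generically open in it, and the closure of the family is irreducible and $\GL_2^+(\bbR)$-invariant. This closure contains the forms \eqref{eq:cyclic}, hence contains $\Omega\calG_\bfa$, and the dimensions agree.
\end{proof}

By the lemma, two presentations of a general $(X,\bbC\omega)$ differ by an affine substitution in $x$, a relabeling of the $x_i$, and a common rescaling of $y_1,y_2$. These commute with $r$. Thus $\Theta$ is an endomorphism of the family of Jacobians over a dense open subset of $\Omega\calG_\bfa$. It extends to any family of stable curves over a normal base compactifying this one \cite[Proposition I.2.7]{FC}. On such a base the $W_j^{1,0}$ extend to direct summands $\bbE_j$ of the Hodge bundle. We put $\Lambda_j=c_1(\bbE_j)$.

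\section{Cycle classes of the totally geodesic surfaces}
\label{sec:class}

In this section and the next, $\bfa$ is one of the last three tuples, so $m=2n$ and $d=n$. All classes have rational coefficients. We suppress the finite base changes needed to order marked points or to extract square roots of local parameters.

\subsection*{The quotient curves}
The involution $J=r^n$ acts on $X$, and on $W_j$ by $(-1)^j$. Let $C=X/J$, and put $\ell=q$ and $t=u^2-2q$. From now on we regard $s,B,\ell$ and $A=P-4\ell^n$ as binary forms on $\bbP^1$, and $dx$ as a generator of $K_{\bbP^1}(2)$. The curve $C$ is birational to the plane curve
$$F:=D_n(t,\ell^2)+2\ell^n-P=0.$$
With $\rho=t^2-t\ell-\ell^2$ and $w=uv$, it is given in $\bbP^2$ or $\bbP^3$ by
\begin{equation}
\label{eq:C}
\begin{array}{ll}
n=3:&(t+2\ell)(t-\ell)^2=B,\\
n=4:&t^2-2\ell^2=sv,\quad v^2=B,\\
n=5:&w^2=(t+2\ell)B,\quad \rho w=sB,\quad sw=(t+2\ell)\rho.
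\end{array}
\end{equation}
These are complete intersections or determinantal curves, finite of degree $n$ over $\bbP^1$, so they form flat families. The marked points are cut out by $t+2\ell=0$ for $n=3,4$, and by $t+2\ell=B=w=0$ for $n=5$.

By \eqref{eq:square}, the locus $\QQ\calF_n$ is swept out by the planes of differentials
$$\phi_z=z\,(t-2\ell)\,dx^2/(AB),$$
where $z$ is an arbitrary linear form. The root of $z$ is the point at infinity of Section~\ref{sec:eq}. The forms $U_2\omega$ and, for $n=5$, $v\omega$ descend to
$$\omega_2=\frac{s\,dx}{U_n(t,\ell^2)},\qquad\omega_4=\frac{dx}{t^2+t\ell-\ell^2}.$$
Thus $\lambda=\Lambda_2+\Lambda_4$, where $\Lambda_4=0$ for $n\neq5$.

Call $(s,B,\ell)$ \emph{admissible} if $sB\ne0$ and $\ell$ vanishes at no multiple root of the cubic $sB$. This allows $\ell=0$ when $sB$ has distinct roots. Note that $A\neq0$ for an admissible triple.

\begin{lemma}
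\label{lem:local}
Consider the family \eqref{eq:C} near an admissible triple and near the fiber over $x_0\in\bbP^1$.
\begin{enumerate}
\item If $\ell(x_0)=0$ or $(AB)(x_0)\ne0$, then $C$ is smooth along the fiber, and the marked points in it are distinct.
\item If $\ell(x_0)\ne0$ and $x_0$ is a root of $R\in\{A,B\}$, then the family is a disjoint union of \'etale sheets and double sheets $y^2=R$. For $R=A$ there are $\lfloor(n-1)/2\rfloor$ double sheets. The marked points lie on one \'etale sheet, over the roots of $A$ if $n=4$ and over the roots of $B$ if $n$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Where $\ell\ne0$, the plane model is the pullback of $t\mapsto D_n(t,1)+2$ by $P/\ell^n$. This polynomial has simple critical points, with critical values $0$ and $4$. The model \eqref{eq:C} replaces each local equation $y^2=s^2B$ by $y^2=B$. This proves the claims when $\ell(x_0)\neq0$.

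Suppose $\ell(x_0)=0$. If $P(x_0)\ne0$, the cover is \'etale. Otherwise $x_0$ is a simple root of $sB$. If $B(x_0)=0$, then $t$ is a local coordinate on $C$. If $s(x_0)=0$, then for $n=4$ there are two points in the fiber, each with local coordinate $t$. For $n=5$ there is one, with local coordinate $w$. For $n=3,4$ the function $t+2\ell$ has a simple zero at these points, because $x$ is ramified there.
\end{proof}

The sections $\phi_z$ of $K_C^{\otimes2}(\sum p_i)$ and $\omega_j$ of $K_C$ are regular on the general curve. Their numerators and denominators do not vanish identically on any component of an admissible curve. As the total space is normal, they are regular in the whole admissible family and nonzero on every component. The divisor of $\phi_z$ is the fiber $z=0$. Note that $\phi_z$ stays regular when we separate two colliding marked points by a blowup.

\subsection*{A model of the surfaces}
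Choose the coordinate $x$ so that $\ell$ vanishes at infinity. Then $\ell=c$ is a constant. The parameters $(x_1:x_2:x_3:c)$ with $\sum x_i=0$ form a projective plane $\bbP^2$. The corresponding triple is admissible except at the three points
$$o_i=\{c=0,\ x_{i'}=x_{i''}\},\qquad\{i,i',i''\}=\{1,2,3\}.$$

Next we find the points with $c\ne0$ where $A$ has a triple root. After moving that root to $0$, the conditions are
$$\sum a_i/x_i=\sum a_i/x_i^2=0,\qquad P(0)=4c^n.$$
In the variables $1/x_i$, the first two equations describe a real line and a conic without real points. They meet transversally in two points. At these points the coordinates are nonzero and distinct, since otherwise the points would be real. Hence $\sum a_i/x_i^3\ne0$, and the root has multiplicity exactly three. We get a reduced scheme of $2n$ points in $\bbP^2$. Near each of them $A$ is a unit times $(x-x_0)^3+\alpha(x-x_0)+\beta$, and reducedness means that $\alpha,\beta$ are local coordinates on $\bbP^2$.

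Put $b_i=n-a_i$. Let $S$ be the smooth proper stack obtained from $\bbP^2$ by the following weighted blowups.
\begin{enumerate}
\item Blow up $o_i$ with weights $(n,b_i)$ for $(x_{i'}-x_{i''},c)$. Call the exceptional curve $E_i$.
\item Blow up the $2n$ points above with weights $(2,3)$ for $(\alpha,\beta)$. Call the sum of the exceptional curves $G$.
\item If $n=3$, make the ordinary blowup of the point $x_1=x_2=x_3$, where $B$ has a triple root. Call the exceptional curve $G'$. For $n=4,5$ set $G'=0$.
\end{enumerate}
Together with the class $h$ of a line, these classes are mutually orthogonal, and
\begin{equation}
\label{eq:form}
h^2=1,\qquad E_i^2=-\frac1{nb_i},\qquad G^2=-\frac n3,\qquad G'^2=-1\quad(n=3).
\end{equation}
We write $\ep$ for a local equation of an exceptional curve, and a tilde for rescaled quantities.

Near $E_i$ normalize $x_{i'}=0$ and $x_i=1$. Then $x_{i''}=\ep^n\tilde x_{i''}$ and $c=\ep^{b_i}\tilde c$ with $(\tilde x_{i''},\tilde c)\neq0$. The substitution $x=\ep^n\tilde x$, $t=\ep^{b_i}\tilde t$ gives
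\begin{equation}
\label{eq:rescale}
s=\ep^{n(b_i-2)}\tilde s,\qquad B=\ep^{n(4-b_i)}\tilde B,\qquad A=\ep^{nb_i}\tilde A.
\end{equation}
The roots of $\tilde s\tilde B$ are $0$, $\tilde x_{i''}$ and $\ep^{-n}$, so the new triple is admissible at $\ep=0$ too. There $\tilde P$ has at most one critical point besides its roots, and that point is simple. Hence neither $\tilde A$ nor $\tilde B$ has a triple root at which $\tilde\ell\neq0$. By Lemma~\ref{lem:local}, the family therefore extends over $S\setminus(G\cup G')$ with nodal fibers, and its marked points collide at most in pairs.

Near $G$ or $G'$, blow up the triple root $x_0$ by $x-x_0=\ep\tilde x$. On the new line the cubic becomes $\tilde x^3+\tilde\alpha\tilde x+\tilde\beta$, which has at most a double root. Each double sheet acquires a tail of arithmetic genus one, attached at a node with smoothing parameter $\ep^{1/2}$. Each \'etale sheet acquires a rational tail, with smoothing parameter $\ep$. After stabilization we obtain a morphism $S\to\BFF_n/\mathfrak S_k$.

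\begin{lemma}
\label{lem:degree}
For a class on $\BM_{g,k}$ that is symmetric in the marked points, the integral over $\BFF_n$ is $\frac13$, $3$, $\frac1{10}$ times the integral over $S$, for $n=3,4,5$ respectively.
\end{lemma}

\begin{proof}
Let $C$ be a general point of $\calF_n$, and let $Q$ be a plane $\{\phi_z\}$ of differentials on $C$. The Teichm\"uller geodesics generated by $Q$ stay in $\calF_n$. The map $\phi\mapsto\|\phi\|\,\bar\phi/|\phi|$ is a homeomorphism from the cotangent space to the tangent space of Teichm\"uller space. It maps $Q$ injectively and properly to $T_C\calF_n$, hence onto it by invariance of domain. So $Q$ is determined by the pointed curve.

The plane $Q$ determines the pencil $x$. By Lemma~\ref{lem:model} it then determines $t/\ell$ and $P/\ell^n$. Thus a general pointed curve has no automorphisms, even when its marked points are unordered. Its preimages in $\bbP^2$ differ by permuting the $x_i$ with equal $a_i$ and by multiplying $c$ by an $n$-th root of unity. The degree of $S\to\BFF_n/\mathfrak S_k$ is therefore $18$, $8$, $10$, while $k!=6,24,1$.
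\end{proof}

\subsection*{Tautological classes}
Let $\phi=(t-2c)\,dx^2/(AB)$, so that $\phi$ and $x\phi$ span the plane $\{\phi_z\}$.

\begin{lemma}
\label{lem:classes}
The planes $\{\phi_z\}$ extend to a subbundle $\QQ_S$ of the pullback of $\BQQ_{g,k}$ to $S$. The line spanned by $\phi$ extends to a subbundle $M_0\subset\QQ_S$, with quotient $M_1$. We have
\begin{gather*}
M_0=3h-\sum(n+a_i)E_i-G-G',\qquad M_1=2h-\sum a_iE_i,\\
\Lambda_2=h-\sum a_iE_i-\tfrac12(G+G').
\end{gather*}
For $n=5$ we have moreover
$$\Lambda_4=h-3E_1-E_2-E_3-\tfrac12G,\qquad\psi=3h-E_1-7E_2-7E_3.$$
\end{lemma}

\begin{proof}
Sections of $\BQQ_{g,k}$ and of the Hodge bundle can be computed on any nodal model. A regular section is nonzero at a point of $S$ as soon as it is nonzero on some component of the fiber. Away from the exceptional curves, $\phi$ and $x\phi$ are therefore independent, and $\omega_j$ generates $\bbE_j$. Near $E_i$ the same holds for the corresponding sections of the rescaled triple.

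Near $G$ and $G'$, the sections $\ep\phi$, $(x-x_0)\phi$ and $\ep^{1/2}\omega_j$ are regular. On a tail $\tilde y^2=\tilde x^3+\tilde\alpha\tilde x+\tilde\beta$ they restrict to nonzero multiples of $d\tilde x^2/\tilde y^2$, $\tilde x\,d\tilde x^2/\tilde y^2$ and $d\tilde x/\tilde y$. So they are local frames.

We now record the weight of each section under the scaling of $(x_1,x_2,x_3,c)$, and its ratio to the local generator. Along $E_i$ this ratio is read off from \eqref{eq:rescale}.
$$\begin{array}{c|ccc}
&\text{weight}&E_i&G,\ G'\\ \hline
\phi&-3&\ep^{-n-a_i}&\ep^{-1}\\
x\phi\bmod\phi&-2&\ep^{-a_i}&1\\
\omega_2&-1&\ep^{-a_i}&\ep^{-1/2}\\
\omega_4&-1&\ep^{2a_i-5}&\ep^{-1/2}
\end{array}$$
This gives the first four classes.

For $n=5$ the marked point lies over $x_1$. It is a smooth point of the plane quintic $F=0$ for every admissible triple. Indeed $\partial_tF=25\ell^4$ there, and if $\ell(x_1)=0$ then $x_1$ is a simple root of $P$. Hence $dx/\partial_tF$, which has weight $-3$, generates the cotangent line away from the $E_i$. Near $E_i$ it equals $\ep^{5-4b_i}d\tilde x/\partial_{\tilde t}\tilde F$. For $i=2,3$ this is $\ep^{-7}$ times a generator. For $i=1$ the marked point is at $\tilde x=\ep^{-5}$, and $d\tilde x/\partial_{\tilde t}\tilde F$ is $\tilde x^{-2}$ times a generator. The ratio is then $\ep^{-11+10}$. This gives $\psi$.
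\end{proof}

\subsection*{Boundary classes}
Away from $G\cup G'$, the form $\omega_2$ has a nonzero residue at every node of the curve \eqref{eq:C}. These nodes are therefore nonseparating.

For $n=5$, a general point of $G$ gives a rational curve carrying the marked point and two elliptic tails. Each of the two nodes has parameter $\ep^{1/2}$, so
\begin{equation}
\label{eq:bd5}
\delta_1=G\qquad(n=5).
\end{equation}

Let $H\subset S$ be the strict transform of the curve $\prod(P(x_*)-4c^n)=0$, where $x_*$ runs over the two roots of $P'/s$. This equation has degree $2n$, and where $c\neq0$ it is a unit times the discriminant of $A$. It vanishes to order $nb_i$ along $E_i$ and to order six along $G$. Thus
$$H=2nh-\sum nb_iE_i-6G.$$
For $n=4$, two marked points collide along $H$, and their difference is a square root of the discriminant. A general point of $G$ gives a rational curve carrying one marked point, an elliptic tail, and a rational tail with three marked points. Hence
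\begin{equation}
\label{eq:bd4}
\delta_2=\tfrac12H,\qquad\delta_3=G,\qquad\delta_4=\tfrac12G\qquad(n=4).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $n=4$. Denote by $\delta_{2,2}$ the sum of the three classes $\delta_{0;I}\delta_{0;I^c}$ with $|I|=2$. Getzler \cite[Section 1]{G1} showed that
$$\delta_{2,2},\quad\delta_2\delta_3,\quad\delta_2\delta_4,\quad\delta_3\delta_4,\quad\delta_{\irr}\delta_2,\quad\delta_{\irr}\delta_3,\quad\delta_{\irr}\delta_4$$
form a basis of $H^4(\BM_{1,4},\bbQ)^{\mathfrak S_4}$, with intersection matrix
$$\begin{pmatrix}
1/8&0&0&0&-3&0&3/2\\
0&0&0&0&0&-6&6\\
0&0&0&-1/2&0&6&-3\\
0&0&-1/2&1/6&6&-2&0\\
-3&0&0&6&0&0&0\\
0&-6&6&-2&0&0&0\\
3/2&6&-3&0&0&0&0
\end{pmatrix}.$$
In genus one we have $\delta_{\irr}=12\lambda$ and $\psi_i=\lambda+\sum_{I\ni i}\delta_{0;I}$. Summing the relations $\psi_i\delta_{0;\{i,j\}}=0$ over the pairs $\{i,j\}$ gives $2\delta_{2,2}=\delta_2(\lambda+\delta_2+\delta_3+\delta_4)$. On $S$ we compute from \eqref{eq:form} that
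$$H^2=-16,\qquad H\lambda=0,\qquad HG=8,\qquad G\lambda=\tfrac23,\qquad G^2=-\tfrac43.$$
By \eqref{eq:bd4} and Lemma~\ref{lem:degree}, the intersection numbers of $\BFF_4$ with the basis are
$$(3,\,12,\,6,\,-2,\,0,\,24,\,12).$$
This is the product of the matrix with $(0,8,12,0,2,4,6)$. Since $\BFF_4$ is symmetric, its class is as claimed.

Let $n=5$. The space $H^4(\BM_{2,1},\bbQ)$ has dimension five \cite{G2}. On $\BM_2$ we have, by \cite{M}, $\kappa_1=2\lambda+\delta_1$ and
$$\kappa_3=\tfrac1{1152},\quad\kappa_2\lambda=\tfrac1{480},\quad\kappa_2\delta_1=0,\quad\lambda^3=\tfrac1{2880},\quad\lambda^2\delta_1=-\lambda\delta_1^2=\delta_1^3=\tfrac1{576}.$$
Hence the intersection matrix of $\psi^2,\psi\lambda,\psi\delta_1,\lambda^2,\lambda\delta_1$ is
$$\frac1{5760}\begin{pmatrix}
5&12&0&14&10\\
12&14&10&4&20\\
0&10&-10&20&-20\\
14&4&20&0&0\\
10&20&-20&0&0
\end{pmatrix},$$
which is nonsingular. By Lemmas~\ref{lem:degree} and~\ref{lem:classes} and by \eqref{eq:bd5}, the intersection numbers of $\BFF_5$ with this basis are
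$$\big(\tfrac{29}{120},\ \tfrac3{10},\ 0,\ \tfrac1{30},\ \tfrac16\big).$$
This is the product of the matrix with $(0,48,0,24,48)$.
\end{proof}

We mention some cross checks. Lemma~\ref{lem:classes} gives $\Lambda_2^2=\Lambda_4^2=0$, as Mumford's relation requires. For $n=5$ it gives $10\lambda=2H+2G$, which is the relation $10\lambda=\delta_{\irr}+2\delta_1$. For $n=3$ the same local analysis gives $\delta_2=3(h-\sum E_i-G')$ and $\delta_3=\frac12G+\frac32G'$. The numbers $\lambda\delta_2$, $\lambda\delta_3$, $\delta_2\delta_3$ on $\BFF_3$ are then $0$, $\frac13$, $\frac32$. This agrees with the class $\BFF_3=\frac43\delta_{\irr}+4\delta_2+4\delta_3$ found in \cite{C}.

\section{Intersection theory on the quadrilateral loci}
\label{sec:int}

Write $c_i=c_i(\QQ_S)$. By Lemma~\ref{lem:classes}, we have $c_1=5h-\sum(n+2a_i)E_i-G-G'$ and $c_2=M_0M_1$. Using \eqref{eq:form} we find
\begin{equation}
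\label{eq:chern}
\begin{array}{c|ccc}
n&c_1^2&c_2&c_1\lambda\\ \hline
3&21/2&4&3/2\\
4&29/3&11/3&4/3\\
5&121/12&23/6&10/3
\end{array}
\end{equation}
On the bundle of lines $\bbP\QQ_S$ we have $\eta^2-c_1\eta+c_2=0$, and $\eta$ has degree $-1$ on the fibers. So $\eta^2\lambda=-c_1\lambda$ and $\eta^3=c_2-c_1^2$. Multiplying by the factors in Lemma~\ref{lem:degree} gives the intersection numbers in Theorem~\ref{thm:int}.

To pass to Lyapunov exponents we need the divisors along which $\phi_z$ leaves its stratum. Call a section of $K_C^{\otimes2}(\sum p_i)$ on a stable curve \emph{principal} if it has only simple zeros, none of which is a node or a marked point. This is an open condition. Let $T_A$ and $T_B$ be the closures in $\bbP\QQ_S$ of the loci, over general points of $S$, where $z$ vanishes at a root of $A$ or of $B$.

\begin{lemma}
\label{lem:T}
The nonprincipal locus of $\bbP\QQ_S$ is the union of $T_A$, $T_B$ and a set of codimension at least two. We have
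\begin{align*}
T_A&=n(3h-\eta)-n^2\sum E_i-3G,\\
T_B&=(6-n)(3h-\eta)-\sum(6a_i+4n-n^2)E_i-3G'.
\end{align*}
The class $\eta^2$ has degree zero on every component of $T_A$ and $T_B$.
\end{lemma}

\begin{proof}
The fiber over a root of $AB$ contains a ramification point, so $T_A$ and $T_B$ are nonprincipal. Away from $G\cup G'$, Lemma~\ref{lem:local} shows that $\phi_z$ is principal whenever $z$ and $AB$ have no common root. Over a general point of $G$ or $G'$, take a general combination of $\ep\phi$ and $(x-x_0)\phi$. It has double poles at the nodes of the stable curve. It has two simple zeros on each elliptic tail, and one on the marked rational tail if there is such a tail. Over $G$ it has one more simple zero, at $t=2\ell$ on the main component. Hence it is principal.

The value of $z$ at a root of $AB$ is a multivalued section of $3h-\eta$. Near $E_i$, the frame in Lemma~\ref{lem:classes} shows that $z=\ep^{n+a_i}(\tilde z_0+\tilde z_1\tilde x)$, where $(\tilde z_0:\tilde z_1)$ is the fiber coordinate. Its value vanishes to order $a_i$ at the roots that tend to $x_i$, and to order $n+a_i$ at the other roots. Exactly $a_i$ roots of $A$ and $2-a_i$ roots of $B$ tend to $x_i$. Near $G$ and $G'$ we have $z=\ep\tilde z_0+(x-x_0)\tilde z_1$. Its value vanishes to order one at the three colliding roots and to order zero at the others. Now multiply over the roots of $A$, or of $B$, and remove these powers of $\ep$. The result vanishes on no fiber of $\bbP\QQ_S\to S$, and we obtain the two classes.

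It follows that $\eta^2T_A=n(c_1^2-c_2-c_1N)$ with $N=3h-n\sum E_i-\frac3nG$, and similarly for $T_B$. In both cases \eqref{eq:form} gives $c_1N=\frac{13}2,6,\frac{25}4$ for $n=3,4,5$, which is $c_1^2-c_2$. Finally, $T_A$ is irreducible because $P-4c^n$ is, and relabeling the $x_i$ permutes the components of $T_B$ transitively.
\end{proof}

Comparing Lemmas~\ref{lem:classes} and~\ref{lem:T}, we obtain
\begin{align}
\label{eq:R1}
T_A+T_B&=4c_1-2\Lambda_2-6\eta,\\
\label{eq:R2}
T_A-3T_B&=8\Lambda_4-2\Lambda_2-2\eta\qquad(n=5),
\end{align}
as well as
\begin{equation}
\label{eq:R3}
\eta-3\Lambda_2=\begin{cases}G+G'-\frac16(T_A+T_B)&(n=3),\\[2pt] \frac32G-\frac12T_B&(n=4),\\[2pt] \frac65G-\frac1{10}(T_A+5T_B)&(n=5).\end{cases}
\end{equation}

\section{Lyapunov exponents of the quadrilateral loci}
\label{sec:lyap}

Now let $\bfa$ be any of the six tuples. Let $\calN$ be a component of the normalization of $\Omega\calG_\bfa$ with labeled zeros. For the last three tuples we also mark the other fixed points of $J$. This creates no REL, since a period between two fixed points is half of an absolute period. Let $\bbP\BN$ be the normalization of the closure of $\bbP\calN$ in the space of multi-scale differentials \cite{BCGGM}. Let $\xi$ be the first Chern class of its tautological bundle $\OO(-1)$, generated by $\omega$. Denote by $\calN^{\rm h}\subset\bbP\BN$ the open set of points with only one level. At these points $\omega$ is nonzero on every component and has simple poles at all nodes.

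We recall the formula of Kontsevich and Forni \cite{K}, in the version for summands given in \cite{FMZ}. Along Teichm\"uller discs, the curvature of the Hodge metric on $\det\bbE_j$ is a bounded function $\Phi_j$ times the curvature of $\OO(-1)$. For an ergodic $\SL_2(\bbR)$-invariant probability measure $\nu$, one has $L_j=\int\Phi_j\,d\nu$. For a Teichm\"uller curve, the closure lies in $\calN^{\rm h}$ and the formula reads $L_j=\deg\Lambda_j/\deg\xi$ (see \cite{BM,CM}).

\begin{lemma}
\label{lem:relation}
If $n_0\xi+\sum n_j\Lambda_j=0$ in $\Pic_\bbQ(\calN^{\rm h})$, then $n_0+\sum n_jL_j=0$ for every ergodic $\SL_2(\bbR)$-invariant probability measure $\nu$ on the area one locus of $\calN$.
\end{lemma}

\begin{proof}
After multiplying the $n_j$ by an integer, the bundle $\OO(-1)^{n_0}\otimes\bigotimes(\det\bbE_j)^{n_j}$ has an algebraic trivializing section $\sigma$ over $\calN^{\rm h}$. Let $f=\log\|\sigma\|$ for the Hodge norm. Let $\varrho$ be the length of the shortest saddle connection on the surface of area one. We claim that
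\begin{equation}
\label{eq:log}
|f|=O(1+|\log\varrho|).
\end{equation}

By compactness it suffices to work near a boundary point of $\bbP\BN$. Let $\theta_i$ be the level parameters there, and $\mu_e$ the parameters of the horizontal nodes. If there is more than one level, a component of the bottom level contains a marked point. By stability it contains either a second marked point or an essential loop through the first. This level is scaled by a product of positive powers of all the $\theta_i$, so $\varrho=O(|\theta_i|)$ for each $i$. A horizontal node gives a flat cylinder of modulus at least $|\log|\mu_e||/2\pi-O(1)$, and moduli of cylinders are at most $\varrho^{-2}$.

In a local frame of the Hodge bundle, the eigenvalues of the Hodge metric are bounded away from zero and are $O(1+\sum|\log|\theta_i||+\sum|\log|\mu_e||)$. So the logarithm of the norm of a local frame of our line bundle satisfies \eqref{eq:log}. The section $\sigma$ is such a frame times a rational function whose zeros and poles lie in $\{\prod\theta_i=0\}$. The logarithm of the absolute value of this function is $O(1+\sum|\log|\theta_i||)$. This proves the claim.

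By \cite{V,EM} we have $\nu\{\varrho<\ep\}=O(\ep^2)$, so $f$ is integrable. The Laplacian of $f$ along Teichm\"uller discs is a nonzero constant times the bounded function $n_0+\sum n_j\Phi_j$. Apply Green's formula on the disc of radius one about each point, and integrate against $\nu$. By invariance, the circle average of $f$ and $f$ itself have the same integral. Hence the Laplacian has integral zero.
\end{proof}

Since $\calN^{\rm h}$ is normal, the hypothesis of the lemma can be checked after pullback by a proper, generically finite surjection.

\subsection*{The non-varying loci}
Let $\bfa$ be one of the first three tuples. Normalize $\sum x_i=0$. The four remaining parameters of Section~\ref{sec:eq} have positive weights, so they define a weighted projective space $\bbP$. The leading terms of the equations at infinity do not depend on the parameters. We get a flat family of reduced Gorenstein curves over $\bbP$, with smooth marked points at infinity.

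\begin{lemma}
\label{lem:nodal}
Suppose that an arc of smooth curves of this family converges in $\calN^{\rm h}$. Then the curve $X_0$ at its limit in $\bbP$ is nodal.
\end{lemma}

\begin{proof}
Every component of the stable limit contains a zero of $\omega$, because the limit has one level. Stable reduction replaces a singular point of $X_0$ having $b$ branches and invariant $\delta$ by a $b$-pointed curve of genus $\delta-b+1$. This curve contains no zero of $\omega$, and it is stable unless the singularity is a node. So if $X_0$ is not nodal, some component of its normalization must be unstable. That component is rational, has one point at infinity, and has one point over the singular locus. We show that this forces all parameters to vanish, which is impossible in $\bbP$.

For $(1,1,1,7)$ and $(1,2,2,11)$ there is only one point at infinity. The affine part of $X_0$ then has Euler characteristic one and exactly one singular point.

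Consider $(1,1,1,7)$. The fiber over a root of $\Delta$ has three points if $q\neq0$ there, and one point if $q=0$. If there are $k_1$ and $k_2$ distinct roots of these two kinds, then $5-2k_1-4k_2=1$. If $k_1=2$, one root is multiple, and both ramification points over it are singular. So $\Delta$ has a single root, at which $q$ vanishes. Translating it to $0$ gives $q=q_1x$ and $P^2=x^5(x+4q_1^5)$. Hence $q=0$ and $P=x^3$.

Consider $(1,2,2,11)$. Translate so that $B=x=v^2$, and project to the $v$-line with degree four. A nonzero root of $A$ lowers the Euler characteristic by three if $q\neq0$ there, and by six if $q=0$. A root at $0$ forces $q(0)=0$ and lowers it by three. So $A$ has a single root. If this root is nonzero, there are three singular points over it. Thus $A=x^5$, $q=q_1x$ and $s^2=x^3(x+4q_1^4)$. Hence $q=0$ and $P=x^5$.

Consider $(1,1,2,8)$, and translate so that $s=x$. The curve $X_0$ has one point over each of the two points at infinity of the conic $v^2=B$. Since some component has only one point at infinity, the conic is reducible, say $B=(x-b)^2$. The two components of $X_0$ are the curves $u^3-3qu=\pm x(x-b)$ of arithmetic genus one, glued along the fiber $x=b$. This fiber must be a single point, so $q=q_1(x-b)$. That point must also be a unibranch singularity of the component. It is singular only if $b=0$, and then it is unibranch only if $q_1=0$. Hence $q=0$ and $P=x^4$.
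\end{proof}

Consider the normalization of the closure of the graph in $\calN^{\rm h}\times\bbP$. By Lemma~\ref{lem:nodal} it maps to the nodal locus of $\bbP$. There the pointed curves are stable, so they agree with the curves coming from $\calN^{\rm h}$. The forms \eqref{eq:bases} remain independent sections of the dualizing sheaf, since the coordinate ring is free over $\bbC[x]$ on the monomials $u^i$ (and $vu^i$) of degree less than $5$ (respectively $n$) in $u$. A form $R\omega$ spans a line bundle isomorphic to $\OO_\bbP(a_4-\wt R)$. Therefore
\begin{equation}
\label{eq:weights}
\Lambda_j=\sum_R\frac{a_4-\wt R}{a_4}\,\xi\qquad\text{on }\calN^{\rm h},
\end{equation}
where $R$ runs over the entries for $W_j$ in \eqref{eq:bases}.

\subsection*{The totally geodesic loci}
Let $\bfa$ be one of the last three tuples. Normalizing the closure of the graph gives a normal proper stack $\calZ$, generically finite over both $\bbP\BN$ and $\bbP\QQ_S$. Let $\calZ^{\rm h}$ be the preimage of $\calN^{\rm h}$.

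The involution $J$ extends to the stable curves over $\calZ$. It never exchanges the branches of a node, because its fixed points on nearby curves would converge to that node, and they are marked. The square of a generator of $\OO(-1)$ descends to the nodal curve $X/J$ and is nonzero on some component. Hence $\eta=2\xi$ on $\calZ$.

Over $\calZ^{\rm h}$ the involution fixes no node at all, since it changes the sign of the residues. There $\omega^2$ descends to a principal differential on $C=X/J$. The $k$-pointed curve $C$ is stable. Indeed, on an unstable component the differential would have two double poles and no zero, and the preimage of that component would be unstable too. Conversely, the canonical double cover of a principal differential is stable and has one level. Thus $\calZ^{\rm h}$ is exactly the preimage of the principal locus of $\bbP\QQ_S$.

\begin{lemma}
\label{lem:linear}
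Put $\gamma=n/12+k/4$, so that $\gamma=1,\frac43,\frac23$ for $n=3,4,5$. On $\calN^{\rm h}$ we have
$$\Lambda_1=\xi+\tfrac12\Lambda_2,\qquad\Lambda_1+\Lambda_3=\Lambda_2+\Lambda_4+\gamma\xi,\qquad\Lambda_4=\tfrac12\xi+\tfrac14\Lambda_2\quad(n=5).$$
\end{lemma}

\begin{proof}
We work on $\calZ^{\rm h}$, where $T_A=T_B=0$. Multiplication by $\omega$ maps $(\bbE_1\oplus\bbE_3)\otimes\OO(-1)$ to $\BQQ_{g,k}$. It is injective on fibers, and both bundles have rank $3g-3+k=(3n+k)/4$, so it is an isomorphism. It takes $\bbE_1\otimes\OO(-1)$ to $\QQ_S$. Hence $\Lambda_1=c_1-2\xi$, and the first and last relations follow from \eqref{eq:R1} and \eqref{eq:R2}.

Let $\pi$ be the family of curves $C$, with relative canonical class $K$. Let $\Sigma$ and $Z$ be the disjoint divisors of poles and zeros. Then $2K+\Sigma=\pi^*\eta+Z$, and adjunction gives $K|_Z=\frac13\pi^*\eta$. By Grothendieck--Riemann--Roch,
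$$c_1(\BQQ_{g,k})=\lambda+\tfrac12\pi_*\big((2K+\Sigma)(K+\Sigma)\big)=\lambda+\tfrac12\Big(\frac{n+k}2+\frac n3\Big)\eta.$$
Subtracting $\frac14(3n+k)\xi$ gives $\Lambda_1+\Lambda_3=\lambda+\gamma\xi$.
\end{proof}

We can now complete the proofs of the remaining theorems.

\begin{proof}[Proof of Theorems~\ref{thm:int} and~\ref{thm:L}]
For the first three tuples, Lemma~\ref{lem:relation} and \eqref{eq:weights} give
$$(L_j)=\Big(\frac{7+2}7,\frac{4+1}7\Big),\qquad\Big(\frac{8+2}8,\frac{4+2}8\Big),\qquad\Big(\frac{11+3}{11},\frac{6+2}{11},\frac{1+7}{11}\Big).$$

For the last three tuples, Lemmas~\ref{lem:relation} and~\ref{lem:linear} give \eqref{eq:affine} and $L=2L^++\gamma$, where $L^+=L_2+L_4$. Let $\hat\lambda=\sum\Lambda_j$ be the Hodge class of $X$. Since $\calN$ has dimension four and no REL, the formula of \cite[Section 1]{CGM} for the sum of Lyapunov exponents applies. With our sign of $\xi$ it says that
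$$L=\int_{\bbP\BN}\xi^2\hat\lambda\Big/\int_{\bbP\BN}\xi^3.$$
By Lemma~\ref{lem:linear}, the class $\hat\lambda-2\lambda-\gamma\xi$ on $\calZ$ is a combination of divisors outside $\calZ^{\rm h}$. Each of these maps to the nonprincipal locus of $\bbP\QQ_S$. Its image either has dimension at most one or is a component of $T_A\cup T_B$. In both cases $\eta^2$ has degree zero on it, by Lemma~\ref{lem:T}. Therefore
$$L^+=\frac{L-\gamma}2=\frac{\int_\calZ\xi^2\lambda}{\int_\calZ\xi^3}=2\,\frac{\int\eta^2\lambda}{\int\eta^3}.$$
Together with the numbers found in Section~\ref{sec:int}, this proves Theorem~\ref{thm:int}.

By \eqref{eq:affine}, $L^+=2\tau$ for $n=3,4$, and $L^+=(1+5\tau)/2$ for $n=5$. Hence $\tau=3/13$, $2/9$, $17/75$, and \eqref{eq:affine} gives all $L_j$. The ranks are visible in \eqref{eq:bases}. Finally, for an orbit closure with zeros of orders $m_i$, we have by \cite{EKZ,AMY}
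$$L=\frac1{12}\sum\frac{m_i(m_i+2)}{m_i+1}+\frac{\pi^2}3c_{\area}.$$
This gives the last column of Theorem~\ref{thm:L}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:teich}]
Lemma~\ref{lem:relation} applies to every Teichm\"uller curve. So \eqref{eq:weights} proves the first assertion, and Lemma~\ref{lem:linear} proves \eqref{eq:affine}.

For the last three tuples, lift the closure of a Teichm\"uller curve to a complete curve in $\calZ^{\rm h}$. It is disjoint from $T_A$ and $T_B$. It does not lie over $G\cup G'$, since its general member is smooth. By \eqref{eq:R3}, the degree of $2\xi-3\Lambda_2$ on it is nonnegative. Thus $2\tau=L_2\le2/3$.

Suppose now that the Teichm\"uller curve consists of forms \eqref{eq:even} with $q$ constant. Then $z$ is proportional to $\ell$, so the curve lifts to the section $\bbP M_0\subset\bbP\QQ_S$. Over $G\cup G'$ the generator $\ep\phi$ of $M_0$ has no pole at the node of a genus one tail, so it is not principal. The lifted curve therefore avoids $G\cup G'$, and \eqref{eq:R3} gives $\tau=1/3$.

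It remains to exhibit such curves. In \eqref{eq:even} take $q=1$ and the following one-parameter families, indexed by $b$. In each case $\Delta$ has six distinct roots for general $b$.
\begin{enumerate}
\item For $n=3$ let $P=x^3+bx+2$. Then $Y$ has the automorphism
$$(x,y_1,y_2)\mapsto(-x,\,e^{\pi{\rm i}/6}y_1,\,e^{-\pi{\rm i}/6}y_2).$$
The sum of it and its inverse acts on $H^1(X)$, with eigenvalues $\sqrt3$ on $\omega$ and $-\sqrt3$ on $x\omega$.
\item For $n=4$ let $s=x$ and $B=x^2+b$. The involution $(x,v)\mapsto(-x,-v)$ fixes $\omega$ and changes the sign of $x\omega$.
\item For $n=5$ let $B=x$ and $s=x^2-5bx+5b^2$. Then $X$ is the curve $D_5(u,1)=D_5(v,b)$, so it has a second dihedral correspondence, in the variable $v$. This acts on $\omega$ and $(x-b)\omega$ with eigenvalues $2\cos(2\pi/5)$ and $2\cos(6\pi/5)$.
\end{enumerate}
In each case a flat real endomorphism of $H^1(X)$ preserves $W_1$ and splits it into two planes, one of which contains $\omega$. The family is nonconstant by Lemma~\ref{lem:model}(1). Hence its cone is locally open in a plane defined over $\bbR$, and its closure in $\bbP\calN$ is a Teichm\"uller curve. This curve has $\tau=1/3$, which differs from the value for the ambient locus.
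\end{proof}

\end{document}
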